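\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{algorithm}{Weak Galerkin Algorithm}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\Hd{\mathcal{H}^{d-1}}
\def\eps{\varepsilon}
\def\bn{\mathbf{n}}
\def\bq{\mathbf{q}}
\def\bz{\mathbf{z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{An Isotropic Numerical Scheme for Phase Field Fracture by Weak Galerkin
Finite Element Methods on Meshes That Need Not Resolve the Internal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
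\maketitle

\begin{abstract}
A weak Galerkin (WG) discretization is proposed for the
Ambrosio--Tortorelli functional of brittle fracture. Standard
discretizations are known to recover Griffith's energy when the mesh size
$h$ is negligible compared with the internal length $\eps$. For $h$
comparable to $\eps$, an isotropic limit was known only for the scalar
problem on random lattices. The WG scheme needs no relation between $h$
and $\eps$. Its energy is a sum of element contributions, and it is convex
in each of its two fields. On every family of quasi-uniform simplicial
meshes, in any dimension, it $\Gamma$-converges to the Ambrosio--Tortorelli
functional if $\eps$ is fixed, and to Griffith's energy, with the exact
isotropic toughness, if $\eps$ and $h$ tend to zero at arbitrary relative
speed. The choices $\eps=h$ and $\eps=0$ are included. The damaged zone has
volume $O(\eps+h)$, and the minimum energies converge. For a plane crack,
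the discrete toughness is computed in closed form and does not depend on
the shape or the orientation of the elements.
\end{abstract}

\section{Introduction}

The subject of this paper is the finite element approximation of brittle
fracture in a linearly elastic body. In the formulation of Francfort and
Marigo \cite{FM}, the model problem asks for a displacement
$u:\Omega\to\R^d$ that minimizes Griffith's energy
\begin{equation}\label{griffith}
\G(u)=\int_\Omega W(\nabla^su)\,dx+G_c\,\Hd(J_u)
\qquad\text{subject to } u=u_D\text{ in }D.
\end{equation}
Here $\Omega\subset\R^d$ $(d\ge2)$ is a bounded polyhedral Lipschitz
domain, $\nabla^s u$ is the symmetric gradient, $W$ is a positive definite
quadratic form on symmetric matrices, and $G_c>0$ is the toughness. The
jump set $J_u$ is the crack. The body is loaded by a displacement $u_D$
prescribed on the grips $D\subset\Omega$.

Computations are usually based on the phase field functional of Ambrosio
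and Tortorelli \cite{AT,BFM00},
\begin{equation}\label{AT}
AT_{\eps,\eta}(u,\alpha)=\int_\Omega\big(\eta+(1-\alpha)^2\big)W(\nabla^su)\,dx
+\frac{G_c}{2}\int_\Omega\Big(\frac{\alpha^2}{\eps}+\eps|\nabla\alpha|^2\Big)dx,
\end{equation}
where $\alpha\in[0,1]$ is the damage, $\eps$ is the internal length, and
$\eta$ is a residual stiffness. Functionals of this type
$\Gamma$-converge to \eqref{griffith} when $\eps\to0$ and $\eta=o(\eps)$;
see \cite{CCdens} and the references therein.

Conforming finite elements and finite differences for \eqref{AT} preserve
this limit under the condition $h=o(\eps)$. For scalar $u$, where
\eqref{griffith} is the Mumford--Shah energy, this was proved by
Bellettini and Coscia \cite{BC}. For elasticity it was proved by Crismale,
Scilla and Solombrino \cite{CSS}, who obtain for $h\sim\eps$ only upper and
lower bounds with different constants. The same condition is imposed in
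recent work on higher order models \cite{GMNPR}. It is expensive, and for
the standard schemes it is necessary. Bach, Braides and Zeppieri
\cite{BBZ} showed on the square lattice that the limit has an anisotropic
toughness if $h\sim\eps$ and admits no cracks if $h\gg\eps$. In practice
one takes $h\sim\eps$ and corrects $G_c$ by a factor of the form
$1+ch/\eps$ \cite{BFM08}. A scalar correction cannot remove the dependence
on the direction of the crack.

Several other ways to obtain an isotropic limit have been developed. One
may minimize over the mesh as well, as in the two-dimensional results
\cite{CDM,BB}, or use interactions whose range is much larger than $h$
\cite{SFO}. For \eqref{AT} itself, the strongest result known to us is that
of Bach, Cicalese and Ruf \cite{BCR}. They treat the scalar problem with
$h\sim\eps$ on a stationary, ergodic and isotropic random lattice, and
obtain almost surely a Mumford--Shah energy. Its two coefficients are not
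known in closed form, and their scheme also fails for $h\gg\eps$. These
works leave open whether, on given deterministic meshes, any local
discretization of \eqref{AT} has the following three properties.
\begin{itemize}
\item[(R1)] For fixed $\eps$ and $h\to0$, its limit is \eqref{AT}.
\item[(R2)] For $\eps,h\to0$ with $h\sim\eps$, or with no relation between
them at all, its limit is \eqref{griffith}.
\item[(R3)] At bounded energy, the damaged zone has volume $O(\eps+h)$.
\end{itemize}
Property (R3) says that a crack is a bounded number of elements wide, on
average, when $\eps\lesssim h$. It excludes the trivial answer in which
$\eps$ is replaced by $\max\{\eps,\sqrt h\}$.

Weak Galerkin (WG) methods were introduced by Wang and Ye \cite{WY}. Our
starting point is the scheme of Wang and Wang \cite{WW} for the biharmonic
equation. There a function is replaced by three independent components:
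one in the elements, and a scalar and a vector on the faces. Derivatives
are defined by integration by parts, so that they commute with $L^2$
projections, and the components are tied to each other only as strongly as
consistency requires. It is known that such a commutative property,
together with Jensen's inequality, prevents a projection from increasing a
convex gradient energy. For the Crouzeix--Raviart element this was used by
Ortner \cite{Or}, and by Chambolle and Pock \cite{CP} to measure straight
interfaces exactly in total variation problems. Marazzato and Bourdin
\cite{MB} proposed that element for the damage in a computational study,
because its gradient is more isotropic. A better gradient does not by
itself give (R2), however. A crack needs a layer of fully damaged
elements, and \eqref{AT} charges this layer an energy of order $h/\eps$.

In this paper we construct a WG scheme with the properties (R1)--(R3). In
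the variables $\zeta=\alpha^2$ and $m=\zeta/\eps$, the last integrand of
\eqref{AT} is the convex function $m+|\nabla\zeta|^2/(4m)$. We represent
$m$ by element values $z_0$ and $\zeta$ by independent face values $z_b$,
and we minimize
\begin{equation}\label{intro-scheme}
\int_\Omega\big(\eta+(1-\sqrt{\bar z})^2\big)W(\nabla^su_h)\,dx
+\frac{G_c}{2}\int_\Omega\Big(z_0+\frac{|\nabla_wz|^2}{4z_0}\Big)dx .
\end{equation}
Here $\nabla_w$ is the weak gradient and $\bar z$ is the mean of $z_b$ over
the faces of an element. The relation $\eps m=\zeta$ is imposed only in
the weak form
\begin{equation}\label{intro-tie}
\eps z_0\le\bar z-h\nabla_w\cdot\bz_g\le(\eps+6h)z_0,\qquad|\bz_g|\le2z_b,
\end{equation}
with a third, vector-valued component $\bz_g$ on the faces. This makes a
fully damaged layer free of charge if it is a few elements wide, but not if
it is much wider. The main difficulty is the lower bound. The weak
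gradient obeys neither a chain rule nor a slicing formula, so the usual
arguments lose the sharp constant. We use instead a test function built
from the displacement, which is cut off on damaged elements and on
fragments with large rotations. Our results concern the static problem and
its global minimizers. Crack evolution and the local minimizers found by
iterative solvers are not analyzed.

The material is arranged in the following order. Section \ref{S:prelim}
collects notation and facts about the energy space. Weak derivatives are
defined in Section \ref{S:weak}, and the scheme in Section
\ref{S:scheme}. In Section \ref{S:proj} we study $L^2$ projections and use
them to build discrete cracks. Section \ref{S:eq} contains the identity on
which the lower bounds rest. The limits \eqref{AT} and \eqref{griffith} are
established in Sections \ref{S:AT} and \ref{S:Gr}; the main result is
Theorem \ref{T:main}. In Section \ref{S:test} the discrete problem is
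solved exactly for a plane crack. Two technical lemmas are proved in the
Appendix.

\section{Preliminaries and Notations}\label{S:prelim}

We assume that $u_D\in C^2(\R^d;\R^d)$, and that $D\subset\Omega$ is a
finite, possibly empty, union of polyhedral Lipschitz domains with disjoint
closures. By gluing the inward directions of the boundary charts of $D$,
one obtains a field $X\in C_c^\infty(\R^d;\R^d)$ such that the
diffeomorphisms $\Phi_t=\mathrm{id}+tX$ satisfy
\begin{equation}\label{push}
\Phi_t(\overline D)\subset D\qquad\text{for all small }t>0.
\end{equation}

We write $(\cdot,\cdot)_T$ and $\langle\cdot,\cdot\rangle_{\partial T}$ for
the $L^2$ inner products on $T$ and $\partial T$, and omit the subscript
for $\Omega$. Matrices carry the Frobenius norm, $\one_A$ is the indicator
of $A$, and $\partial^*A$ is the reduced boundary of $A$ in $\R^d$.
Constants $c,C>0$ do not depend on $h$, $\eps$ or $\eta$.

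We refer to \cite{AFP} for $SBV$ and to \cite{DM} for $GSBD$. The space
$GSBD^2(\Omega)$ consists of all $u\in GSBD(\Omega)$ with
$\nabla^su\in L^2$ and $\Hd(J_u)<\infty$. The space $SBV^2$ is defined in
the same way with the full gradient. The jump set is rectifiable, with
normal $\nu_u$ and traces $u^\pm$. The admissible set for \eqref{griffith}
is
$$
\U=\{u\in GSBD^2(\Omega):\ u=u_D\text{ a.e. in }D\}.
$$
Two known facts enter the lower bound.

\smallskip\noindent
(F1) \emph{Compactness} \cite[Theorem 1.1]{CCcomp}. Let
$\|\nabla^sy_k\|_{L^2}+\Hd(J_{y_k})$ be bounded, with
$y_k\in GSBD^2(\Omega)$. Then there are a subsequence, a set
$A\subset\Omega$ of finite perimeter, and $u\in GSBD^2(\Omega)$ with $u=0$
on $A$, such that $|y_k|\to\infty$ a.e. in $A$, $y_k\to u$ a.e. in
$\Omega\setminus A$, and $\nabla^sy_k\rightharpoonup\nabla^su$ in
$L^2(\Omega\setminus A)$.

\smallskip\noindent
(F2) \emph{Slicing.} Let $u\in GSBD^2(\Omega)$, $\xi\in S^{d-1}$ and
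$\tau\in C_c^1(\R)$. If the distributional derivative
$D_\xi\,\tau(u\cdot\xi)$ is a finite measure, then for all Borel sets
$B\subset\Omega$,
$$
|D_\xi\,\tau(u\cdot\xi)|(B)\ge\int_{B\cap J_u}
|\tau(u^+\cdot\xi)-\tau(u^-\cdot\xi)|\,|\nu_u\cdot\xi|\,d\Hd .
$$
Indeed, by \cite[Theorem 8.1]{DM}, on almost every line parallel to $\xi$
the one-sided limits of $u\cdot\xi$ at the points of $J_u$ are
$u^\pm\cdot\xi$. The inequality follows by integrating over these lines
\cite[Section 3.11]{AFP} and using the area formula.

\smallskip
For $m\ge0$ and $p\in\R^d$, set
\begin{equation}\label{P}
P(m,p)=\sup_{a\in\R^d}\big\{m(1-|a|^2)+a\cdot p\big\}=m+\frac{|p|^2}{4m},
\end{equation}
so that $P(0,0)=0$ and $P(0,p)=\infty$ for $p\ne0$. This dual form is
familiar from optimal transport \cite{BeBr}. It shows that $P$ is convex,
lower semicontinuous and positively homogeneous of degree one, hence
subadditive. It also gives
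\begin{equation}\label{MM}
P(m,p)\ge m,\qquad P(m,p)\ge|p|.
\end{equation}
The second bound is the inequality of Modica and Mortola \cite{MoMo}.

\section{Weak Partial Derivatives of First Order}\label{S:weak}

Let $\T_h$ be a conforming partition of $\overline\Omega$ into closed
simplices, such that $\overline D$ is a union of elements. We assume that
each element has diameter at most $h$ and contains a ball of radius
$c_0h$, with $c_0>0$ fixed. In particular,
\begin{equation}\label{mesh}
h\,|\partial T|\le C|T|,\qquad T\in\T_h.
\end{equation}
Nothing else is assumed about the meshes. Denote by $\E_h$ the set of
faces, by $\E_h^0$ the set of interior faces, and by $[\,\cdot\,]$ the jump
across an interior face.

For a weak function $v=\{v_0,v_b\}$ on $T$, the discrete weak partial
derivative of degree $r$ is the polynomial $\partial_{i,w}v\in P_r(T)$ with
$(\partial_{i,w}v,\varphi)_T=-(v_0,\partial_i\varphi)_T
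+\langle v_b,\varphi n_i\rangle_{\partial T}$ for all $\varphi\in P_r(T)$
\cite{WY,WW}. Here $\bn=(n_i)$ is the outward normal. We need only $r=0$,
where the interior component drops out.

\begin{defi}
A \emph{weak phase field} is a triple $z=\{z_0,z_b,\bz_g\}$, where
$z_0\ge0$ is constant on each element, while $z_b\in[0,1]$ and
$\bz_g\in\R^d$ are constant and single-valued on each face. On each
$T\in\T_h$ we set
$$
\nabla_wz=\frac1{|T|}\int_{\partial T}z_b\,\bn\,ds,\qquad
\nabla_w\cdot\bz_g=\frac1{|T|}\int_{\partial T}\bz_g\cdot\bn\,ds,\qquad
\bar z=\frac1{d+1}\sum_{e\subset\partial T}z_b|_e .
$$
\end{defi}

The expression $\nabla_w\cdot\bz_g$ is the trace of the lowest order weak
Hessian of \cite{WW}. In the analysis we also use the Crouzeix--Raviart
function $\hat z$, which is affine on each element and has mean value $z_b$
on each face. The divergence theorem gives $\nabla\hat z=\nabla_wz$ on each
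element.

\begin{lemma}\label{L:basic}
Let $z$ be a weak phase field and let $e$ be a face of $T$. On $T$ we have
\begin{gather}
\max\big\{|\hat z-z_b|_e|,\ |\bar z-z_b|_e|,\ |\hat z-\bar z|\big\}
\le h|\nabla_wz|,\label{b1}\\
1-z_b|_e\le(d+1)(1-\bar z),\qquad|\hat z|\le C\bar z.\label{b2}
\end{gather}
If $e=T\cap T'$ is an interior face, then
\begin{equation}\label{b3}
|e|\,|[\bar z]|\le C\int_{T\cup T'}|\nabla_wz|\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $z_b|_e$ and $\bar z$ are the values of $\hat z$ at the
barycenters of $e$ and $T$. This gives \eqref{b1}, and \eqref{b3} follows
from \eqref{b1} and \eqref{mesh}. The numbers $1-z_b|_e$ are nonnegative
and have sum $(d+1)(1-\bar z)$. Finally,
$\hat z=\sum_ez_b|_e\,(1-d\lambda_e)$, where $\lambda_e$ is the barycentric
coordinate that vanishes on $e$. This proves \eqref{b2}.
\end{proof}

\section{Numerical Algorithm by Weak Galerkin}\label{S:scheme}

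Let $I_h$ be the nodal interpolation by continuous piecewise affine
functions. Denote by $U_h$ the set of continuous piecewise affine vector
fields that agree with $I_hu_D$ on $\overline D$. Given $\eps\ge0$, denote
by $Z_h$ the set of weak phase fields that satisfy
\begin{alignat}{2}
&|\bz_g|\le2z_b&&\qquad\text{on each }e\in\E_h,\label{c1}\\
&\eps z_0\le\bar z-h\nabla_w\cdot\bz_g\le(\eps+6h)z_0
&&\qquad\text{on each }T\in\T_h.\label{c2}
\end{alignat}
The discrete area of the crack is
$$
S(z)=\frac12\int_\Omega P(z_0,\nabla_wz)\,dx .
$$
By \eqref{MM},
\begin{equation}\label{Sbound}
\int_\Omega z_0\,dx\le2S(z),\qquad\int_\Omega|\nabla_wz|\,dx\le2S(z).
\end{equation}

\begin{algorithm}
Given $\eps\ge0$ and $\eta\ge0$, find $(u_h,z_h)\in U_h\times Z_h$ that
minimizes
\begin{equation}\label{scheme}
F_h(v,z)=\int_\Omega\big(\eta+(1-\sqrt{\bar z})^2\big)W(\nabla^sv)\,dx+G_c\,S(z).
\end{equation}
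The discrete damage is $\sqrt{\bar z}$ and the discrete crack density is
$z_0$.
\end{algorithm}

Each term of the energy and each constraint involves the unknowns of a
single element. Only the normal component of $\bz_g$ enters \eqref{c2}, so
the tangential components may be set to zero. The phase field then has one
unknown per element and two per face, and all constraints are linear. The
next lemma is property (R3).

\begin{lemma}\label{L:volume}
For every $z\in Z_h$ and $t>0$,
\begin{equation}\label{volume}
t\,|\{\bar z>t\}|\le\int_\Omega\bar z\,dx
\le2(\eps+6h)S(z)+2h\,|\partial\Omega|.
\end{equation}
\end{lemma}

\begin{proof}
Integrate the upper bound in \eqref{c2} over $\Omega$ and use
\eqref{Sbound}. The interior faces cancel in the integral of
$\nabla_w\cdot\bz_g$. What remains is
$\int_{\partial\Omega}\bz_g\cdot\bn\,ds$, which is at most
$2|\partial\Omega|$ by \eqref{c1}.
\end{proof}

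\begin{lemma}\label{L:exist}
The set $Z_h$ is closed and convex, and $F_h$ is convex in each of its two
arguments. If $\eta>0$, then $F_h$ has a minimizer.
\end{lemma}

\begin{proof}
The functions $W$, $P$ and $t\mapsto(1-\sqrt t)^2=1-2\sqrt t+t$ are convex,
and the constraints define a closed convex set. This set contains $z=0$,
so $\inf F_h\le F_h(I_hu_D,0)<\infty$. If $D$ is empty, then $(0,0)$ is a
minimizer. Otherwise the sublevel sets of $F_h$ are bounded, by Korn's
inequality, \eqref{Sbound} and \eqref{c1}. They are closed because $P$ is
lower semicontinuous.
\end{proof}

From now on $h$ tends to zero along a sequence, and $\eps=\eps_h$ and
$\eta=\eta_h$ may depend on $h$. The components of $z_h$ are written
$z_0,z_b,\bz_g$, without the index $h$, and likewise for $\bar z$ and
$\hat z$.

\section{$L^2$ Projections and Their Properties}\label{S:proj}

Let $Q_0$ and $Q_b$ be the $L^2$ projections onto the constants on the
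elements and on the faces. For a bounded function $m\ge0$ and Lipschitz
functions $\zeta:\overline\Omega\to[0,1]$ and
$\bq:\overline\Omega\to\R^d$, define
$$
Q_h(m,\zeta,\bq)=\{Q_0m,\ Q_b\zeta,\ Q_b\bq\}.
$$
The first two lemmas of this section use only the bound $h$ on the
diameters of the simplices.

\begin{lemma}\label{L:commute}
The weak phase field $z=Q_h(m,\zeta,\bq)$ satisfies
\begin{equation}\label{commute}
\nabla_wz=Q_0\nabla\zeta,\qquad\nabla_w\cdot\bz_g=Q_0(\nabla\cdot\bq),\qquad
|\bar z-Q_0\zeta|\le\frac h{d+1}\,Q_0|\nabla\zeta|.
\end{equation}
\end{lemma}

\begin{proof}
The two identities follow from the divergence theorem, since $\bn$ is
constant on each face. Let $x_e$ be the vertex of $T$ opposite to $e$. The
divergence theorem for $\zeta(x)(x-x_e)$ gives
$$
Q_b\zeta|_e=Q_0\zeta+\tfrac1d\,Q_0\big(\nabla\zeta\cdot(x-x_e)\big).
$$
Averaging over the faces replaces $x_e$ by the barycenter $x_T$, and
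$|x-x_T|\le dh/(d+1)$ on $T$.
\end{proof}

It follows that a profile can be projected without any increase of its
energy, whether or not the mesh resolves it.

\begin{lemma}\label{L:jensen}
Assume that, almost everywhere in $\Omega$,
\begin{equation}\label{cone}
|\bq|\le2\zeta,\qquad|\nabla\zeta|\le3m,\qquad
(\eps+h)m\le\zeta-h\nabla\cdot\bq\le(\eps+5h)m.
\end{equation}
Then $z=Q_h(m,\zeta,\bq)$ belongs to $Z_h$, and
\begin{equation}\label{jensen}
S(z)\le\frac12\int_\Omega P(m,\nabla\zeta)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, $|\bq|\le2\zeta$ holds on the faces, which gives
\eqref{c1}. Apply $Q_0$ to the last condition in \eqref{cone} and use
\eqref{commute}. This yields
$$
(\eps+h)z_0\le Q_0\zeta-h\nabla_w\cdot\bz_g\le(\eps+5h)z_0 .
$$
Moreover $|\bar z-Q_0\zeta|\le3hz_0/(d+1)\le hz_0$, so \eqref{c2} holds.
Finally, Jensen's inequality gives
$P(z_0,\nabla_wz)=P(Q_0m,Q_0\nabla\zeta)\le Q_0P(m,\nabla\zeta)$.
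\end{proof}

By a \emph{flat crack} we mean a finite union $K=K_1\cup\dots\cup K_N$ of
pairwise disjoint compact sets, each $K_i$ lying in a hyperplane $H_i$.

\begin{lemma}\label{L:crack}
Let $K$ be a flat crack. Assume that $\ell:=\eps_h+h\to0$, and let
$\sigma=\sigma_h$ satisfy $\ell^{3/2}\le\sigma=o(\ell)$. Then, for small
$h$, there is $z_h\in Z_h$ such that
\begin{gather}
\limsup_{h\to0}S(z_h)\le\Hd(K),\label{crack1}\\
1-\bar z\le Ce^{-c/\sqrt\ell}\quad\text{on every element }
T\subset\{\dist(\cdot,K)\le2h+\sigma\}.\label{crack2}
\end{gather}
The constants depend on $K$.
\end{lemma}

\begin{proof}
We may assume $\sigma\le\ell\le1$. Put $\rho=2h+\sigma$ and
$\theta=\sigma/\rho$. Then
\begin{equation}\label{theta}
(1-\theta)\rho=2h,\qquad\rho\le3\ell,\qquad\theta\ge\sqrt\ell/3 .
\end{equation}
Fix $i$, let $\nu_i$ be a unit normal of $H_i$, and write $x=x'+s\nu_i$
with $x'\in H_i$. Define
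$$
\chi_i(x')=\exp\Big(-\frac{(\dist(x',K_i)-\rho)_+}{\sqrt\ell}\Big),\qquad
\zeta_i(x)=\chi_i(x')\exp\Big(-\frac{2(|s|-\rho)_+}{\ell}\Big),
$$
and
$$
(m_i,\bq_i)=
\begin{cases}
\big(\theta\zeta_i/\ell,\ \ 2(s/\rho)\,\zeta_i\nu_i\big)&\text{if }|s|\le\rho,\\[2pt]
\big(\zeta_i/\ell,\ \ 2\operatorname{sign}(s)\,\zeta_i\nu_i\big)&\text{if }|s|>\rho.
\end{cases}
$$
The functions $\zeta_i$ and $\bq_i$ are Lipschitz, and
$|\bq_i|\le2\zeta_i$. The gradient in $x'$ satisfies
$|\nabla'\zeta_i|\le\zeta_i/\sqrt\ell$. For $|s|<\rho$ we obtain from
\eqref{theta}
$$
\zeta_i-h\nabla\cdot\bq_i=\Big(1-\frac{2h}\rho\Big)\zeta_i=\ell m_i,\qquad
|\nabla\zeta_i|\le\frac{\sqrt\ell}{\theta}\,m_i\le3m_i .
$$
For $|s|>\rho$ we have $|\partial_s\zeta_i|=2m_i$, and hence
$$
\zeta_i-h\nabla\cdot\bq_i=(\ell+4h)m_i,\qquad
|\nabla\zeta_i|^2\le(4+\ell)m_i^2 .
$$
Thus $(m_i,\zeta_i,\bq_i)$ satisfies \eqref{cone}. The integral of $m_i$ in
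$s$ equals $2\sigma\chi_i/\ell$ over $|s|<\rho$, and equals $\chi_i$ over
$|s|>\rho$. Therefore
\begin{equation}\label{profile}
\frac12\int_{\R^d}P(m_i,\nabla\zeta_i)\,dx
\le\Big(1+\frac\ell8+\frac{13\sigma}{4\ell}\Big)\int_{H_i}\chi_i\,d\Hd .
\end{equation}
Since $K_i$ is compact, the right-hand side tends to $\Hd(K_i)$ by
dominated convergence.

Choose $\delta_0>0$ such that the $K_i$ are more than $2\delta_0$ apart.
Each point is within distance $\delta_0$ of at most one of them, and
$\zeta_i\le\exp(-(\dist(\cdot,K_i)-2\rho)/\sqrt\ell)$. Hence
$\sum_i\zeta_i\le1+\kappa$ with
$\kappa=N\exp(-(\delta_0-2\rho)/\sqrt\ell)$. Set
$$
(m,\zeta,\bq)=\frac1{1+\kappa}\sum_{i=1}^N(m_i,\zeta_i,\bq_i),\qquad
z_h=Q_h(m,\zeta,\bq).
$$
Then $0\le\zeta\le1$. The conditions \eqref{cone} are preserved by sums and
by positive multiples, so $z_h\in Z_h$. The bound \eqref{crack1} follows
from \eqref{jensen}, \eqref{profile} and the subadditivity of $P$.
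Finally, $\zeta_i=1$ where $\dist(\cdot,K_i)\le\rho$. Thus
$1-\bar z\le\kappa$ on the elements in \eqref{crack2}.
\end{proof}

\section{An Error Equation}\label{S:eq}

The lower bounds are obtained by moving the weak gradient onto a test
function. The following identity records the error made in this
integration by parts. The test function may be discontinuous.

\begin{lemma}\label{L:eq}
Let $z$ be a weak phase field and $\xi\in S^{d-1}$. Let $\psi$ be of class
$C^1$ on each element and vanish on $\partial\Omega$. Then
\begin{equation}\label{eq}
(\nabla_wz\cdot\xi,\psi)=I_1(\psi)+I_2(\psi)+I_3(\psi),
\end{equation}
where
\begin{align*}
I_1(\psi)&=\sum_{T\in\T_h}(1-\hat z,\partial_\xi\psi)_T,\\
I_2(\psi)&=\sum_{T\in\T_h}\langle\hat z-z_b,(\psi-Q_0\psi)\,\xi\cdot\bn\rangle_{\partial T},\\
I_3(\psi)&=-\sum_{T\in\T_h}\langle1-z_b,\psi\,\xi\cdot\bn\rangle_{\partial T}.
\end{align*}
Moreover,
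\begin{equation}\label{I23}
|I_2(\psi)|\le C\sum_{T\in\T_h}\operatorname*{osc}_T\psi\int_T|\nabla_wz|\,dx,\qquad
|I_3(\psi)|\le\sum_{e\in\E_h^0}\int_e(1-z_b)\,|[\psi]|\,ds.
\end{equation}
\end{lemma}

\begin{proof}
On each element, $\nabla_wz\cdot\xi=\partial_\xi(\hat z-1)$. Integrate by
parts and write $\hat z-1=(\hat z-z_b)-(1-z_b)$ on $\partial T$. Since
$\hat z-z_b$ has mean zero on each face, the constant $Q_0\psi$ may be
subtracted in the first boundary term. This gives \eqref{eq}. The estimate
of $I_2$ follows from \eqref{b1} and \eqref{mesh}. That of $I_3$ holds
because $z_b$ is single-valued and $\psi$ vanishes on $\partial\Omega$.
\end{proof}

\begin{lemma}\label{L:consistent}
For $z\in Z_h$, $\xi\in S^{d-1}$ and $\varphi\in C_c^1(\Omega)$,
\begin{align}
|(\nabla_wz\cdot\xi,\varphi)+(\bar z,\partial_\xi\varphi)|
&\le Ch\|\nabla\varphi\|_\infty S(z),\label{cons1}\\
|(\bar z-\eps z_0,\varphi)|
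&\le Ch\big(\|\varphi\|_\infty S(z)+\|\nabla\varphi\|_\infty\big).\label{cons2}
\end{align}
\end{lemma}

\begin{proof}
For $\psi=\varphi$ we have $I_3=0$ and
$I_1=-(\hat z,\partial_\xi\varphi)$. Thus \eqref{cons1} follows from
\eqref{I23}, \eqref{b1} and \eqref{Sbound}. Next, \eqref{c2} gives
$|\bar z-\eps z_0-h\nabla_w\cdot\bz_g|\le6hz_0$. Since $\bz_g$ and
$Q_b\varphi$ are single-valued,
$$
|(\nabla_w\cdot\bz_g,\varphi)|
=\Big|\sum_{T\in\T_h}\langle\bz_g\cdot\bn,Q_0\varphi-Q_b\varphi\rangle_{\partial T}\Big|
\le2\|\nabla\varphi\|_\infty\sum_{T\in\T_h}h|\partial T|
\le C\|\nabla\varphi\|_\infty .
$$
Together with \eqref{Sbound}, these two bounds give \eqref{cons2}.
\end{proof}

\section{Convergence to the Ambrosio--Tortorelli Functional}\label{S:AT}

We now prove (R1). It shows that the weak tie \eqref{c2} does not change
the phase field model.

\begin{theorem}\label{T:AT}
Assume that $\eps_h\to\eps_*>0$ and $\eta_h\to\eta_*>0$.
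\begin{itemize}
\item[\rm(i)] Let $(u_h,z_h)\in U_h\times Z_h$ have bounded energy, and let
$u_h\to u$ and $\sqrt{\bar z}\to\alpha$ in measure. Then $u$ and $\alpha$
belong to $H^1$, $u=u_D$ in $D$, and
$AT_{\eps_*,\eta_*}(u,\alpha)\le\liminf F_h(u_h,z_h)$.
\item[\rm(ii)] For all $u,\alpha\in H^1$ with $u=u_D$ in $D$ and
$0\le\alpha\le1$, there is such a sequence with
$F_h(u_h,z_h)\to AT_{\eps_*,\eta_*}(u,\alpha)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $\zeta=\alpha^2$. Take $a\in C_c^1(\Omega;\R^d)$ and
$\chi\in C_c^1(\Omega;[0,1])$. By \eqref{P} and Lemma \ref{L:consistent},
$$
2S(z_h)\ge(z_0,\chi-|a|^2)+(\nabla_wz_h,a)
\longrightarrow\eps_*^{-1}(\zeta,\chi-|a|^2)-(\zeta,\nabla\cdot a).
$$
Let $\chi\uparrow1$ and set
$\Lambda=\liminf2S(z_h)-\eps_*^{-1}\int_\Omega\zeta\,dx$. We obtain
$$
-(\zeta,\nabla\cdot a)-\eps_*^{-1}(\zeta,|a|^2)\le\Lambda .
$$
Since $\zeta\le1$, this implies $\zeta\in H^1(\Omega)$. By density,
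$(\nabla\zeta,a)-\eps_*^{-1}(\zeta,|a|^2)\le\Lambda$ for all $a\in L^2$.
The choice $a=\eps_*\nabla\zeta/(2(\zeta+t))$ with $t>0$ gives
$\eps_*\|\nabla\sqrt{\zeta+t}\|_{L^2}^2\le\Lambda$. Letting $t\to0$, we
find that $\alpha\in H^1(\Omega)$ and
$\eps_*\|\nabla\alpha\|_{L^2}^2\le\Lambda$. This is the required bound for
the second term of \eqref{AT}.

Since $\eta_*>0$, Korn's inequality bounds $u_h$ in $H^1$ up to rigid
motions. These are bounded too, because $u_h$ converges in measure. Hence
$u_h\rightharpoonup u$ in $H^1$, and $u=u_D$ in $D$. The factor
$(\eta_h+(1-\sqrt{\bar z})^2)^{1/2}$ is bounded and converges in measure,
so its product with $\nabla^su_h$ converges weakly in $L^2$ to the product
of the limits. The bound for the elastic term follows from the convexity
of $W$.

(ii) Extend $u-u_D$ and $\alpha$ to $H^1(\R^d)$. Compose the first function
with $\Phi_t$ from \eqref{push}, truncate the second to $[t,1]$, and
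mollify both. These operations approximate $(u,\alpha)$ in $H^1$, and hence
in energy. By a diagonal argument we may therefore assume that $u$ and
$\alpha$ are of class $C^2$ on $\overline\Omega$, with $0<\alpha\le1$.
Take $u_h=I_hu$, $z_b=Q_b(\alpha^2)$, $\bz_g=0$ and $z_0=\bar z/\eps_h$.
Then \eqref{c1} and \eqref{c2} hold, and the integrands of $F_h$ converge
uniformly to those of \eqref{AT}.
\end{proof}

\section{Convergence to Griffith's Energy}\label{S:Gr}

In this section we assume only that
\begin{equation}\label{regime}
0\le\eps_h\to0,\qquad0\le\eta_h=o(\eps_h+h).
\end{equation}
The first three lemmas concern a sequence $(u_h,z_h)\in U_h\times Z_h$ with
$\sup_hF_h(u_h,z_h)<\infty$. Constants may depend on this supremum.

\begin{lemma}\label{L:compact}
There are a subsequence, a set $A\subset\Omega$ of finite perimeter, a
function $u\in\U$ with $u=0$ on $A$, a finite measure $\mu$ on $\Omega$,
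and a set $\Xi\subset S^{d-1}$ of full measure with the following
properties:
\begin{itemize}
\item[\rm(a)] $\bar z\to0$ in $L^1(\Omega)$, and $u_h\to u$ in measure on
$\Omega\setminus A$;
\item[\rm(b)] $|u_h\cdot\xi|\to\infty$ in measure on $A$ for every
$\xi\in\Xi$;
\item[\rm(c)] $|\nabla_wz_h|\,dx\to\mu$ weakly$^*$ as measures on $\Omega$;
\item[\rm(d)] $\int_\Omega W(\nabla^su)\,dx
\le\liminf\int_\Omega(1-\sqrt{\bar z})^2\,W(\nabla^su_h)\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{L:volume} gives $\bar z\to0$ in $L^1$, and (c) follows from
\eqref{Sbound}. By \eqref{b3} and \eqref{Sbound}, the total variation of
$\bar z$ is bounded. The coarea formula provides
$t_h\in(\frac14,\frac12)$ such that the sets $\{\bar z>t_h\}$ have bounded
perimeter. Their measure tends to zero. Outside them we have
$(1-\sqrt{\bar z})^2\ge c$, so (F1) applies to
$y_h=u_h\one_{\{\bar z\le t_h\}}$. This yields $A$, $u$ and (a), and it
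shows that $|u_h|\to\infty$ in measure on $A$. Since $u_h\to u_D$ uniformly
on $D$, we have $|A\cap D|=0$ and $u\in\U$.

The factor $1-\sqrt{\bar z}$ is bounded and tends to $1$ in measure. Hence
$(1-\sqrt{\bar z})\nabla^sy_h\rightharpoonup\nabla^su$ in
$L^2(\Omega\setminus A)$. As $\nabla^su=0$ a.e. on $A$, this proves (d).

Finally, $\int_{S^{d-1}}(1+|a\cdot\xi|)^{-1}d\xi\to0$ as $|a|\to\infty$.
Therefore the function $\xi\mapsto\int_A(1+|u_h\cdot\xi|)^{-1}dx$ tends to
zero in $L^1(S^{d-1})$. Along a further subsequence it tends to zero for
almost every $\xi$, which is (b).
\end{proof}

The next lemma is the central step. Across a crack the phase field rises
to $1$ and falls again, and the two slopes cancel against any smooth test
function. We let the displacement decide on which side of the crack a
point lies, and we reverse the sign of the test function accordingly.

\begin{lemma}\label{L:key}
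In the setting of Lemma \ref{L:compact}, let $\xi\in\Xi$,
$\tau\in C_c^1(\R;[0,1])$ and $g=\tau(u\cdot\xi)\one_{\Omega\setminus A}$.
Then $D_\xi g$ is a finite measure on $\Omega$, and
\begin{equation}\label{key}
2\,|D_\xi g|(B)\le\mu(B)\qquad
\text{for every Borel set }B\subset\Omega\text{ with }|B|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\frac12)$. In this proof $C$ may depend on $\tau$ but not
on $\delta$, while $C_\delta$ may depend on both. For $t\ge0$ define
$$
\beta(t)=\min\Big\{1,\Big(2-\frac t\delta\Big)_+\Big\},\qquad
\omega(t)=\min\Big\{1,\frac{(\log(t/\delta^2))_+}{|\log\delta|}\Big\},
$$
with $\omega(0)=0$. Introduce the piecewise constant functions
$$
\beta_h=\beta(h|\nabla u_h|),\qquad\omega_h=\omega(1-\bar z),\qquad
b_h=\beta_h\omega_h,\qquad f_h=|\nabla^su_h|\,\one_{\{1-\bar z>\delta^2\}} .
$$
Where $\omega_h\ne0$ we have $f_h=|\nabla^su_h|$. Since
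$1-\sqrt{\bar z}\ge(1-\bar z)/2$, the energy bound gives
$\|f_h\|_{L^2}\le C_\delta$.

Given $\varphi\in C_c^1(\Omega)$, we use \eqref{eq} with
$$
\psi=\varphi\,\big(1-2\,\tau(u_h\cdot\xi)\,b_h\big).
$$
Let $\varphi_h^*$ be the function equal to $\max_T|\varphi|$ on each $T$.
It converges uniformly to $|\varphi|$. Because $|\psi|\le|\varphi|$,
\begin{equation}\label{k0}
\limsup_{h\to0}|(\nabla_wz_h\cdot\xi,\psi)|\le\int_\Omega|\varphi|\,d\mu .
\end{equation}

\emph{The term $I_1$.} On each element,
$$
\partial_\xi\psi=\big(1-2\tau(u_h\cdot\xi)b_h\big)\partial_\xi\varphi
-2\varphi\,\tau'(u_h\cdot\xi)\,b_h\;\xi\cdot(\nabla^su_h)\xi .
$$
By Lemma \ref{L:compact}(a) and Lemma \ref{L:rot}, $b_h\to1$ in measure on
$\Omega\setminus A$. On $A$ we have $\tau(u_h\cdot\xi)\to0$ in measure, by
Lemma \ref{L:compact}(b). Thus $\tau(u_h\cdot\xi)b_h\to g$ in measure on
$\Omega$. By \eqref{b2}, $\hat z$ is bounded and tends to zero in $L^1$.
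Since $\partial_\xi\varphi$ has integral zero, we conclude that
\begin{equation}\label{k1}
\limsup_{h\to0}|I_1(\psi)+2(g,\partial_\xi\varphi)|
\le C\limsup_{h\to0}\,(|\varphi|,f_h)\le C_\delta\|\varphi\|_{L^2}.
\end{equation}

\emph{The term $I_2$.} If $b_h\ne0$ on $T$, then $h|\nabla u_h|\le2\delta$
there. Hence
$\operatorname{osc}_T\psi\le h\|\nabla\varphi\|_\infty+C\delta\varphi_h^*$
on every element, and \eqref{I23} gives
\begin{equation}\label{k2}
\limsup_{h\to0}|I_2(\psi)|\le C\delta\int_\Omega|\varphi|\,d\mu .
\end{equation}

\emph{The term $I_3$.} Let $e=T\cap T'$ be an interior face. Since
$\varphi$ and $u_h$ are continuous, $|[\psi]|\le2|\varphi|\,|[b_h]|$ on
$e$. Also,
\begin{equation}\label{split}
|[b_h]|\le|[\omega_h]|+\min\{\omega_h|_T,\omega_h|_{T'}\}\,|[\beta_h]| .
\end{equation}
From $0\le\omega'(t)\le1/(t|\log\delta|)$ we get
$s(\omega(t)-\omega(s))\le(t-s)/|\log\delta|$ for $0\le s\le t$. Take for
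$s$ and $t$ the two values of $1-\bar z$ next to $e$, and apply \eqref{b2}
on the element with the smaller value. This gives
\begin{equation}\label{jump1}
(1-z_b)\,|[\omega_h]|\le\frac{d+1}{|\log\delta|}\,|[\bar z]| .
\end{equation}
Next, the continuity of $u_h$ implies $[\nabla u_h]=a\otimes\bn$ for some
$a\in\R^d$. The symmetric part of this matrix has squared norm
$\frac12(|a|^2+(a\cdot\bn)^2)$. Hence
$|[\nabla u_h]|\le\sqrt2\,|[\nabla^su_h]|$. The minimum in \eqref{split}
vanishes unless $f_h=|\nabla^su_h|$ on both elements, and $\beta$ has
Lipschitz constant $1/\delta$. Therefore
\begin{equation}\label{jump2}
\min\{\omega_h|_T,\omega_h|_{T'}\}\,|[\beta_h]|
\le\frac{\sqrt2\,h}{\delta}\,\big(f_h|_T+f_h|_{T'}\big).
\end{equation}
Insert \eqref{split}--\eqref{jump2} into \eqref{I23}, and use \eqref{b3}
and \eqref{mesh}. We obtain
$$
|I_3(\psi)|\le\frac C{|\log\delta|}\,(\varphi_h^*,|\nabla_wz_h|)
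+\frac C\delta\,(\varphi_h^*,f_h),
$$
so that
\begin{equation}\label{k3}
\limsup_{h\to0}|I_3(\psi)|
\le\frac C{|\log\delta|}\int_\Omega|\varphi|\,d\mu+C_\delta\|\varphi\|_{L^2}.
\end{equation}

Set $\gamma_\delta=1+C\delta+C/|\log\delta|$. Combining \eqref{eq} with
\eqref{k0}, \eqref{k1}, \eqref{k2} and \eqref{k3}, we arrive at
$$
2\,|(g,\partial_\xi\varphi)|\le\gamma_\delta\int_\Omega|\varphi|\,d\mu
+C_\delta\|\varphi\|_{L^2},\qquad\forall\varphi\in C_c^1(\Omega).
$$
Thus $D_\xi g$ is a finite measure, and
$2|D_\xi g|(V)\le\gamma_\delta\,\mu(V)+C_\delta|V|^{1/2}$ for every open
$V\subset\Omega$. If $|B|=0$, outer regularity gives
$2|D_\xi g|(B)\le\gamma_\delta\,\mu(B)$. Letting $\delta\to0$ proves
\eqref{key}.
\end{proof}

\begin{lemma}\label{L:surface}
In the setting of Lemma \ref{L:compact}, $\mu(B)\ge2\,\Hd(B\cap J_u)$ for
every Borel set $B\subset\Omega$.
\end{lemma}

\begin{proof}
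Let $\Theta$ be the density of the absolutely continuous part of $\mu$ with
respect to the restriction of $\Hd$ to $J_u$. We must show that
$\Theta\ge2$ almost everywhere on $J_u$.

No point of density one of $A$ lies in $J_u$, because $u=0$ on $A$. As $A$
has finite perimeter, $\Hd$-almost every $x\in J_u$ is therefore of one of
two types. For the first type, $A$ has density zero at $x$. For the second
type, $x\in\partial^*A$ and $\nu_u(x)$ is normal to $\partial^*A$. In that
case we let $u^-$ be the trace from outside $A$.

Take $\xi$, $\tau$ and $g$ as in Lemma \ref{L:key}, and choose $R$ with
$\tau(R)=0$. Then $\tilde u=u+R\xi\one_A$ belongs to $GSBD^2(\Omega)$, and
$g=\tau(\tilde u\cdot\xi)$. The traces of $\tilde u$ are $u^\pm$ at points
of the first type, and $R\xi$ and $u^-$ at points of the second type.
Apply (F2) and \eqref{key} to the Borel subsets of $J_u$. It follows that,
almost everywhere on $J_u$,
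$$
\Theta\ge2\,|\nu_u\cdot\xi|\times
\begin{cases}
|\tau(u^+\cdot\xi)-\tau(u^-\cdot\xi)|&\text{at points of the first type},\\
\tau(u^-\cdot\xi)&\text{at points of the second type}.
\end{cases}
$$
Let $\xi$ run through a countable dense subset of $\Xi$. Let $\tau$ run
through a countable family which contains, for all bounded open intervals
$I\Subset I'$ with rational endpoints, a function equal to $1$ on $I$ and
to $0$ outside $I'$. Outside one null set, the inequality holds for all
these choices at once. At a given point, choose $\xi$ arbitrarily close to
$\nu_u$ with $(u^+-u^-)\cdot\xi\ne0$. Then choose $\tau$ with
$\tau(u^-\cdot\xi)=1$ and $\tau(u^+\cdot\xi)=0$. This gives $\Theta\ge2$.
\end{proof}

We turn to the upper bound. A pair $(u,K)$ is called \emph{regular} if
$K\subset\overline\Omega$ is a flat crack and $u=u_D+v$, where $v$ has the
following properties: it is of class $C^2$ in an open neighborhood of
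$\overline\Omega\setminus K$, it is bounded there together with its first
and second derivatives, and it vanishes on $\overline D\setminus K$.

\begin{lemma}\label{L:upper}
Let $(u,K)$ be regular. There are $(u_h,z_h)\in U_h\times Z_h$ such that
$u_h\to u$ in measure and
$$
\limsup_{h\to0}F_h(u_h,z_h)\le\int_\Omega W(\nabla^su)\,dx+G_c\,\Hd(K).
$$
\end{lemma}

\begin{proof}
Let $\ell=\eps_h+h$ and $\sigma=\max\{\ell^{3/2},(\eta_h\ell)^{1/2}\}$. By
\eqref{regime}, $\sigma=o(\ell)$ and $\eta_h=o(\sigma)$. Take $z_h$ from
Lemma \ref{L:crack}. With $r=h+\sigma$, set
$$
v_r=\min\{1,\dist(\cdot,K)/r\}\,v,\qquad u_h=I_h(u_D+v_r),
$$
where $v_r=0$ on $K$. Then $u_h\in U_h$. The function $v_r$ is continuous,
vanishes on $K$, and has gradient bounded by $C/r$ off $K$. It is therefore
Lipschitz with constant $C/r$ on each element, and $|\nabla u_h|\le C/r$.

If $\dist(T,K)\ge r$, then $u_h=I_hu$ on $T$, and
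$|u_h-u|+|\nabla u_h-\nabla u|\le Ch$ there. The remaining elements lie in
$\{\dist(\cdot,K)\le2h+\sigma\}$, a set of volume at most $Cr$. In
particular $u_h\to u$ in measure. By \eqref{crack2} and
$1-\sqrt{\bar z}\le1-\bar z$, the elastic energy of these remaining
elements is at most
$$
C\big(\eta_h+e^{-c/\sqrt\ell}\big)\,r^{-2}\,r
\le C\big(\eta_h+e^{-c/\sqrt\ell}\big)/\sigma\longrightarrow0 .
$$
The surface term is bounded by \eqref{crack1}.
\end{proof}

We can now state the main result, which contains (R2).

\begin{theorem}\label{T:main}
Let $\T_h$ be any sequence of meshes as in Section \ref{S:weak}, and assume
\eqref{regime}.
\begin{itemize}
\item[\rm(i)] Let $(u_h,z_h)\in U_h\times Z_h$ have bounded energy. Then
$\|\bar z\|_{L^1}\le C(\eps_h+h)$. Along a subsequence, there are $u\in\U$
and a set $A$ of finite perimeter, with $u=0$ on $A$, such that $u_h\to u$
in measure on $\Omega\setminus A$, $|u_h|\to\infty$ in measure on $A$, and
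$$
\G(u)\le\liminf_{h\to0}F_h(u_h,z_h).
$$
\item[\rm(ii)] For every $u\in\U$ there are $(u_h,z_h)\in U_h\times Z_h$
such that $u_h\to u$ and $\bar z\to0$ in measure, and
$F_h(u_h,z_h)\to\G(u)$.
\end{itemize}
In particular, $F_h$ $\Gamma$-converges to Griffith's energy with respect
to convergence in measure, whatever the behavior of $\eps_h/h$.
\end{theorem}

\begin{proof}
(i) The first claim is Lemma \ref{L:volume}. Pass to a subsequence along
which the energies tend to their lower limit, and apply Lemma
\ref{L:compact}. Its part (d) bounds the elastic term. By \eqref{Sbound}
and Lemma \ref{L:surface},
\begin{equation}\label{chain}
\liminf_{h\to0}S(z_h)\ge\frac12\liminf_{h\to0}\int_\Omega|\nabla_wz_h|\,dx
\ge\frac12\,\mu(\Omega)\ge\Hd(J_u).
\end{equation}
This proves (i). If $u_h$ converges in measure on $\Omega$, then $|A|=0$,
and (i) is the $\Gamma$-liminf inequality.

(ii) Approximate $u$ by regular pairs as in Lemma \ref{L:density}, and
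apply Lemma \ref{L:upper} to each pair. Convergence in measure is
metrizable, so a diagonal sequence satisfies $u_h\to u$ in measure and
$\limsup F_h(u_h,z_h)\le\G(u)$. The remaining claims follow from (i).
\end{proof}

The set $A$ consists of pieces that have broken away from the grips and
may drift off at no cost. It is present in the continuous theory as well
\cite{CCcomp}.

\begin{corollary}\label{C:min}
Under the assumptions of Theorem \ref{T:main},
$\inf F_h\to\min_\U\G$. Suppose that $F_h(u_h,z_h)-\inf F_h\to0$. Then
every limit $u$ given by Lemma \ref{L:compact} minimizes $\G$, and along
the corresponding subsequence
\begin{equation}\label{density-conv}
\int_\Omega z_0\,\varphi\,dx\longrightarrow\int_{J_u}\varphi\,d\Hd,\qquad
\forall\varphi\in C_c(\Omega).
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{T:main}(ii) gives $\limsup(\inf F_h)\le\inf_\U\G$. Lemma
\ref{L:compact}(d) and \eqref{chain} apply within every subsequence of
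$(u_h,z_h)$ and give $\G(u)\le\liminf(\inf F_h)$. This proves the first two
claims. It also shows that neither lower bound can be strict along any
further subsequence. Hence $2S(z_h)$ and $\int_\Omega|\nabla_wz_h|\,dx$ both
tend to $\mu(\Omega)=2\Hd(J_u)$. By Lemma \ref{L:surface}, $\mu$ is twice
the restriction of $\Hd$ to $J_u$. Since $P(m,p)-|p|=(2m-|p|)^2/(4m)$ for
$m>0$, the Cauchy--Schwarz inequality gives
$$
\Big(\int_\Omega\big|2z_0-|\nabla_wz_h|\big|\,dx\Big)^2
\le8S(z_h)\Big(2S(z_h)-\int_\Omega|\nabla_wz_h|\,dx\Big)\longrightarrow0 .
$$
Now \eqref{density-conv} follows from Lemma \ref{L:compact}(c).
\end{proof}

\begin{remark}
For scalar $u$, with $|\nabla u|^2$ in place of $W(\nabla^su)$, the same
scheme $\Gamma$-converges to the Mumford--Shah energy on
$GSBV^2(\Omega)$. This is the setting of \cite{BC,BBZ,BCR}. Three changes
are needed in the proof. For a sequence that converges in measure,
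Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP}, applied to
truncations, replaces (F1), with $A$ empty. The function $\tau(u_h)$
replaces $\tau(u_h\cdot\xi)$, and (F2) becomes the formula for the jump
part of $D\tau(u)$. Truncation of $u-u_D$ replaces Step 1 of Lemma
\ref{L:density}.
\end{remark}

\section{An Exactly Solvable Test}\label{S:test}

No computations are reported in this paper. However, the usual test for
the influence of the mesh on the toughness can be solved exactly at finite
$h$.

Let $\nu$ be any unit vector, let $\Sigma$ be a polyhedral domain in
$\nu^\perp$, and let $\Omega=\{x'+s\nu:\ x'\in\Sigma,\ |s|<L\}$. Let
$\T_h$ be any conforming simplicial mesh of this bar with diameters at most
$h<L$. No shape regularity is needed. We break the bar by requiring
$\bar z=1$ on all elements that meet the plane $s=0$. If $\eta=0$, the two
halves can then be moved apart without elastic energy.

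\begin{theorem}\label{T:plane}
Let $\eps\ge0$ and $\delta=\exp(-2(L-h)/(\eps+h))$. Among all $z\in Z_h$
that break the bar and satisfy $z_b\le\delta$ on its ends $|s|=L$,
$$
\min S(z)=(1-\delta)\,\Hd(\Sigma).
$$
\end{theorem}

\begin{proof}
Let $\T^+$ be the set of elements contained in $\{s>0\}$. Then
$$
\sum_{T\in\T^+}\int_T|\nabla_wz|\,dx
\ge-\sum_{T\in\T^+}\int_T\nabla_wz\cdot\nu\,dx
=\sum_{T\in\T^+}\langle1-z_b,\nu\cdot\bn\rangle_{\partial T}.
$$
Faces shared by two elements of $\T^+$ cancel. On faces shared with a
broken element, $z_b=1$. On the lateral boundary, $\nu\cdot\bn=0$. Only the
end $s=L$ remains, and it contributes at least $(1-\delta)\Hd(\Sigma)$. The
same holds for $s<0$. By \eqref{Sbound}, $S(z)\ge(1-\delta)\Hd(\Sigma)$.

For the converse, put $\ell=\eps+h$ and $\zeta=\exp(-2(|s|-h)_+/\ell)$.
Let $(m,\bq)=(0,(s/h)\nu)$ for $|s|\le h$, and
$(m,\bq)=(\zeta/\ell,\operatorname{sign}(s)\zeta\nu)$ for $|s|>h$. In both
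regions $|\nabla\zeta|=2m$ and $\zeta-h\nabla\cdot\bq=(\ell+2h)m$, so
\eqref{cone} holds. The field $z=Q_h(m,\zeta,\bq)$ breaks the bar and has
$z_b=\delta$ on the ends. By \eqref{jensen},
$S(z)\le\int_\Omega m\,dx=(1-\delta)\Hd(\Sigma)$.
\end{proof}

The discrete toughness is thus $(1-\delta)G_c$, where the exponentially
small $\delta$ comes from the finite length of the bar. There is no term of
order $h/\eps$, and the shapes and directions of the elements do not enter.

Some questions remain. Quasi-uniformity was used to sum \eqref{jump2} over
the faces, so graded meshes are not covered. The linearity of \eqref{c2}
relies on the quadratic potential $\alpha^2$ in \eqref{AT}. Irreversible
evolution and the practical performance of the scheme also need to be
studied.

\section{Appendix}\label{S:app}

We prove the two lemmas that were used in Section \ref{S:Gr}. The first
shows that rotations of order $1/h$ occupy a vanishing volume wherever the
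displacements converge.

\begin{lemma}\label{L:rot}
Let $u_h$ be piecewise affine on $\T_h$, let $u:\Omega\to\R^d$ and
$A\subset\Omega$ be measurable, and suppose that $u_h\to u$ in measure on
$\Omega\setminus A$. Then $h|\nabla u_h|\to0$ in measure on
$\Omega\setminus A$.
\end{lemma}

\begin{proof}
Write $\vartheta(t)=\min\{1,t\}$. Let $T=T(x)$ be the element containing
$x$, and let $M=\nabla u_h|_T\ne0$. For $y\in T$ we have
$|M(y-x)|\le h|M|$, and concavity gives
$$
\vartheta(|M(y-x)|)\ge\vartheta(h|M|)\,\frac{|M(y-x)|}{h|M|}.
$$
The mean of $|M(y-x)|$ over $y\in T$ is at least $ch|M|$, because $T$
contains a ball of radius $c_0h$. Hence, also when $M=0$,
$$
\vartheta(h|\nabla u_h(x)|)
\le\frac C{|T|}\int_T\vartheta(|u_h(y)-u_h(x)|)\,dy .
$$
Set $d_h=\vartheta(|u_h-u|)\one_{\Omega\setminus A}$. For $x\notin A$, the
integrand is at most
$$
d_h(x)+d_h(y)+\vartheta(|u(y)-u(x)|)+\one_A(y).
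$$
Integrate over $x\in\Omega\setminus A$. The first two terms contribute at
most $C\|d_h\|_{L^1}\to0$. The element $T(x)$ fills a fixed fraction of the
ball of radius $h$ about $x$. The means of the last two terms therefore
tend to zero whenever $u$ is approximately continuous at $x$ and $A$ has
density zero at $x$. This is the case for almost every $x\notin A$, and the
claim follows by dominated convergence.
\end{proof}

The second lemma is a density result that respects the grips. Its proof
combines standard arguments (compare \cite[Section 2]{CSS}) with three
published theorems.

\smallskip\noindent
(F3) \cite[Theorem 1.1]{CCdens}. For $v\in GSBD^2(\Omega)$ there are
$v_k\in SBV^2(\Omega;\R^d)\cap L^\infty$ such that $v_k\to v$ in measure,
$\nabla^sv_k\to\nabla^sv$ in $L^2$, and $\Hd(J_{v_k}\triangle J_v)\to0$.

\smallskip\noindent
(F4) \cite[Theorem 4.1]{CCS}. Let $V$ be a bounded Lipschitz domain and
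$v\in GSBD^2(V)$. There are a set $O\subset V$ of finite perimeter and
$w\in H^1(V;\R^d)$ such that $w=v$ in $V\setminus O$,
$\Hd(\partial^*O)\le C_V\Hd(J_v)$, and
$\|\nabla^sw\|_{L^2(V)}\le C_V\|\nabla^sv\|_{L^2(V)}$.

\smallskip\noindent
(F5) \cite[Theorem 3.1]{CT}. Let $B$ be an open ball containing
$\overline\Omega$ and let $v\in SBV^2(B;\R^d)\cap L^\infty$. There are
uniformly bounded $v_j\in SBV^2(B;\R^d)$ and finite unions $\Sigma_j$ of
closed $(d-1)$-simplices with the following properties. The set $J_{v_j}$
equals $\Sigma_j\cap B$ up to an $\Hd$-null set, and
$v_j\in W^{k,\infty}(B\setminus\Sigma_j)$ for every $k$. Moreover,
$v_j\to v$ in $L^1$, $\nabla v_j\to\nabla v$ in $L^2$, and
$\limsup\Hd(J_{v_j}\cap\overline\Omega)\le\Hd(J_v\cap\overline\Omega)$.

\begin{lemma}\label{L:density}
For every $u\in\U$ there are regular pairs $(u^k,K^k)$ such that
$u^k\to u$ in measure, $\nabla^su^k\to\nabla^su$ in $L^2(\Omega)$, and
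$\limsup\Hd(K^k)\le\Hd(J_u)$.
\end{lemma}

\begin{proof}
We approximate $v=u-u_D$ in four steps. The lemma then follows by a
diagonal argument.

\emph{Step 1.} Take $v_k$ from (F3). Since $v=0$ in $D$, both
$\Hd(J_{v_k}\cap D)$ and $\|\nabla^sv_k\|_{L^2(D)}$ tend to zero. Apply
(F4) on each component of $D$. We obtain $O_k\subset D$ and
$w_k\in H^1(D;\R^d)$ such that $w_k=v_k$ in $D\setminus O_k$,
$\Hd(\partial^*O_k)\to0$, and $\nabla^sw_k\to0$ in $L^2(D)$. The
isoperimetric inequality gives $|O_k|\to0$, so $w_k\to0$ in measure. By
Korn's inequality, $w_k\to0$ in $H^1(D)$. Extend $w_k$ so that $w_k\to0$ in
$H^1(\R^d)$.

Truncate the components of $v_k-w_k$ at a level so high that this function
and its gradient change by at most $1/k$ in $L^2$. Then multiply by
$\one_{\Omega\setminus O_k}$. The resulting functions lie in
$SBV^2\cap L^\infty$ and vanish in $D$. Up to null sets, they jump only on
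$J_{v_k}\cup\partial^*O_k$. They converge to $v$ in measure, and their
symmetric gradients converge to $\nabla^sv$ in $L^2$. We may thus assume
that $v\in SBV^2(\Omega;\R^d)\cap L^\infty$ and $v=0$ in $D$.

\emph{Step 2.} By reflection in the boundary charts of $\Omega$, extend $v$
to $SBV^2(\R^d;\R^d)\cap L^\infty$ with $\Hd(J_v\cap\partial\Omega)=0$. By
\eqref{push}, $v\circ\Phi_t$ vanishes in a neighborhood of $\overline D$.
As $t\to0$, these functions and their gradients converge in
$L^2_{\rm loc}$ to $v$ and $\nabla v$, and
$$
\limsup_{t\to0}\Hd(J_{v\circ\Phi_t}\cap\overline\Omega)
\le\Hd(J_v\cap\overline\Omega)=\Hd(J_v\cap\Omega).
$$
It is therefore enough to approximate a function $v$ on $\R^d$ that
vanishes in a neighborhood $V$ of $\overline D$, with the crack area
compared to $\Hd(J_v\cap\overline\Omega)$.

\emph{Step 3.} Take $v_j$ from (F5), and a smooth function $\chi$ equal to
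$0$ on $\overline D$ and to $1$ outside $V$. The $v_j$ are uniformly
bounded, so $\chi v_j\to\chi v=v$ in $L^2(B)$, together with the gradients.
We may thus assume that $v$ vanishes on $\overline D$ and is smooth, with
bounded derivatives, in $B\setminus\Sigma$. Here $\Sigma$ is a finite union
of closed $(d-1)$-simplices, and the crack area is compared to
$\Hd(\Sigma\cap\overline\Omega)$.

\emph{Step 4.} Let $H_1,\dots,H_N$ be the distinct hyperplanes that contain
these simplices, and let $Y=\bigcup_{i\ne j}H_i\cap H_j$. The set $Y$ is a
finite union of affine subspaces of codimension two, so it has zero
$H^1$-capacity. Hence there are smooth $\chi_k:\R^d\to[0,1]$, vanishing on
open neighborhoods $V_k$ of $Y$, with $\chi_k\to1$ in $H^1(B)$. Since $v$
is bounded, $\chi_kv\to v$ in $L^2(B)$, together with the gradients. The
sets $(\Sigma\cap H_i\cap\overline\Omega)\setminus V_k$ are compact and
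pairwise disjoint. Their union $K^k$ is therefore a flat crack contained in
$\Sigma\cap\overline\Omega$, and $(u_D+\chi_kv,K^k)$ is a regular pair.
\end{proof}

\end{document}
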